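\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bd}{\partial}
\newcommand{\width}{\operatorname{w}}
\newcommand{\tr}{\operatorname{trunk}}
\newcommand{\net}{\operatorname{net\,extent}}

\title{Spheres, distance, and the uniqueness of width trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Taylor describe decompositions of links and tangles by labelled directed trees, called width trees. Their uniqueness theorem says that if a slim width tree has distance threshold greater than twice its trunk, then every positive slim width tree minimizing net extent or width is equivalent to it. We give a simpler proof. It replaces the analysis of saddles by a count of curves on a planar surface, and it compares the two trees by one Euler characteristic inequality.
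\end{abstract}

\maketitle

\section{Introduction}

A bridge sphere cuts a link $L\subset S^3$ into two trivial tangles, and the bridge number of $L$ is half the least number of punctures on such a sphere. One can also use many spheres at once: \emph{thin} spheres cut $(S^3,L)$ into pieces, and in each piece a \emph{thick} sphere serves as a bridge sphere. He and Taylor \cite{HT} record such a system by its \emph{width tree}, which has a vertex for each thick sphere and an edge for each thin one. A sphere with $2n$ punctures gets the label $n-1$. The largest label is the \emph{trunk}. Alternating sums of the labels and of their squares give the \emph{net extent} and \emph{width} of Taylor and Tomova \cite{TT2}.

The uniqueness theorem \cite[Theorem 7.1]{HT}, restated below as Theorem \ref{main}, concerns a system $\cH$ whose thick spheres have distance greater than twice the trunk. It says that any other system $\cJ$ that is nondegenerate (``positive and slim'') and minimizes net extent or width is isotopic to $\cH$. In informal terms, our proof has three steps:
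\begin{itemize}
\item A planar surface that meets essentially every level of a sweepout of distance $d$ contains $d-1$ nonparallel curves, and so has large complexity (Proposition \ref{distance});
\item After an isotopy, each piece of $\cH$ meets some sphere of $\cJ$ in a surface almost as complex as the thick sphere of that piece (Proposition \ref{position});
\item These local complexities add up to a lower bound for the net extent of $\cJ$ (Lemma \ref{count}).
\end{itemize}

The proof in \cite{HT} compares several notions of distance, tracks individual saddles while allowing two at the same height, and draws on the theory of locally thin surfaces. We use one distance, estimate it only for generic surfaces, count no saddles, and use no thinning moves. Apart from general position and the existence of spines, we quote three results: Waldhausen's description of incompressible surfaces in a product, and the uniqueness of bridge spheres for the unknot and for 2-bridge links.

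There is also a difference in scope. The proofs of \cite[Proposition 7.8 and Lemma 7.10]{HT} bound distance in terms of the net extent of $\cH$, which can be far larger than its trunk. As far as we can see, they need a threshold of that larger size. With such a threshold our third step would be unnecessary. Its purpose is to reach the threshold in the statement of the theorem.

Much of the method is borrowed. Distance bounds from sweepouts go back to Hartshorn \cite{Hartshorn}, Bachman--Schleimer \cite{BS} and Tomova \cite{Tomova}, and were sharpened for spheres by Jang \cite{Jang} and Ido \cite{Ido}. Spanning and splitting are due to Johnson \cite{Johnson} and Johnson--Tomova \cite{JT}. Proposition \ref{distance} is a planar version of their splitting estimate, and Lemma \ref{span} and the end of Lemma \ref{thick} adapt their arguments. Section \ref{sec:slim} follows Casson--Gordon \cite{CG} and Taylor--Tomova \cite{TT1}, and the position in Section \ref{sec:position} resembles that of Bachman--Schleimer--Sedgwick \cite{BSS}. For Heegaard splittings with two pieces, analogues of the theorem are due to Kobayashi--Qiu \cite{KQ} and, with a comparable threshold, Yang--Lei \cite{YL}. The idea of distributing Euler characteristic among the compression bodies of a generalized splitting appears in \cite{SS,Schultens}.

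\section{Definitions, tangles, and width trees}

\subsection{Surfaces in tangles}
A \emph{tangle} $(M,\tau)$ is a compact 1-manifold $\tau$ properly embedded in the complement $M$ of finitely many open balls in $S^3$. Our tangles are \emph{even}: each sphere of $\bd M$ meets $\tau$ an even number of times. The same is then true of every mod $2$ cycle of dimension two. We refer to this as \emph{parity}. Surfaces and their isotopies are transverse to $\tau$, so ``isotopic'' means ``$\tau$-parallel'' in the language of \cite{HT}. Product regions meet $\tau$ in vertical arcs. The \emph{punctures} of a surface are its points on $\tau$.

A disc is \emph{small} if it has at most one puncture. A curve in a surface $P$ is \emph{trivial} if it bounds a small disc in $P$, and \emph{essential} otherwise. A \emph{c-disc} for $P$ is a small disc that meets $P$ exactly in its boundary, an essential curve. If there is none, $P$ is \emph{c-incompressible}. A ball is \emph{elementary} if it misses $\tau$ or meets it in one unknotted arc. Summing over the components $P_i$ of $P$, put
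\[
x(P)=\sum_i \max\{0,\ |P_i\cap\tau|-\chi(P_i)\}.
\]
This is even for closed surfaces and does not increase under surgery along small discs. It is additive when surfaces other than unpunctured discs are glued along boundary curves. We use two standard moves.

\begin{enumerate}
\item[(A)] \emph{If a small disc $D$ meets $P$ in closed curves, one of which is essential in $P$, then one of them bounds a c-disc for $P$.} Indeed, pass to an innermost subdisc with essential boundary, and remove its remaining intersections by replacing subdiscs with small discs parallel to $P$. By parity it stays small.
\item[(B)] Suppose a small disc $E$ meets $P$ only in $\bd E$, which bounds a small disc $E'\subset P$. If $E\cup E'$ bounds an elementary ball whose interior misses $P$, then replacing $E'$ by a push-off of $E$ is an isotopy of $P$. We call it a \emph{swap}.
\end{enumerate}

\subsection{Multiple c-bridge surfaces and their trees}
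A tangle $C$ with a distinguished boundary sphere $\bd_+C$, and with $\bd_-C=\bd C\setminus\bd_+C$, is \emph{c-trivial} if some family $\Delta$ of disjoint small discs with boundary in $\bd_+C$ cuts it into a collar of $\bd_-C$ and elementary balls. A \emph{spine} of $C$ is the union of $\bd_-C$ and a graph dual to $\Delta$. Its complement is a product $\bd_+C\times(0,1]$.

A \emph{multiple c-bridge surface} $\cH=\cH^+\sqcup\cH^-$ is a system of spheres cutting $(M,\tau)$ into c-trivial tangles, whose positive boundaries form $\cH^+$ and whose negative boundaries form $\cH^-\cup\bd M$. The spheres of $\cH^+$ are \emph{thick} and those of $\cH^-$ are \emph{thin}. The thin spheres cut $M$ into \emph{pieces} $M_v$, each containing one thick sphere $H_v$. The spheres are transversely oriented so that one enters each c-trivial tangle through $\bd_+$ and leaves through $\bd_-$, or the reverse.

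The \emph{width tree} $(T,\lambda)$ is the directed tree dual to $\cH^-$, with an extra leaf for each sphere of $\bd M$. The vertex or edge representing a sphere $S$ has label $\lambda(S)=|S\cap\tau|/2-1$, which is $x(S)/2$ if $S$ is punctured. Two width trees are \emph{equivalent} if they are isomorphic as labelled directed trees, possibly after reversing all edges. The largest label is $\tr(\cH)$, and
\[
\net(\cH)=\sum_{\text{thick}}\lambda-\sum_{\text{thin}}\lambda,\qquad
\width(\cH)=2\Big(\sum_{\text{thick}}\lambda^2-\sum_{\text{thin}}\lambda^2\Big).
\]

An \emph{sc-disc} for $H_v$ is a small disc in $M_v$ that meets $H_v$ exactly in its boundary and is not parallel into $H_v$. If $H_v$ has at least four punctures, its \emph{distance} $d(H_v)$ is the least distance between the boundaries of sc-discs on opposite sides. It is measured in the curve graph, or in the Farey graph if there are four punctures. A trivial curve can be made disjoint from any curve and counts as within distance one of it. With fewer punctures, $d(H_v)=\infty$. As in \cite[Definition 4.5]{HT}, a tree with \emph{distance threshold} $\delta$ is associated to $\cH$ only if $d(H_v)\ge\delta$ for all $v$.

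We call $\cH$ and its tree \emph{slim} if the labels are nonnegative, none of the c-trivial tangles is a product, and the threshold is at least $2$. They are \emph{positive} if all labels, including those of $\bd M$, are positive. A positive slim surface has two properties.
\begin{enumerate}
\item[(S1)] Each thick sphere has c-discs on both sides within its piece, and the boundaries of c-discs on opposite sides cannot be isotoped apart.
\item[(S2)] Each thick sphere has a larger label than every boundary sphere of its piece.
\end{enumerate}
The second holds because $x(\bd_+C)\ge x(\bd_-C)$, and equality with $\bd_-C$ connected makes $C$ a product. We will sometimes choose a thick sphere as a root and \emph{pair} every other thick sphere with the adjacent thin sphere on the side of the root. By (S2), each pair contributes a positive amount to both net extent and width.

\subsection{Surfaces in c-trivial tangles}
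In the next two lemmas, $C$ is a c-trivial tangle in which each sphere of $\bd_-C$ has at least four punctures.

\begin{lemma}\label{standard}
A connected c-incompressible surface $P\subset C$ with $\bd P\subset\bd_-C$ either bounds an elementary ball or is parallel into $\bd_-C$. In particular, $\bd_-C$ has no c-disc.
\end{lemma}
\begin{proof}
Waldhausen \cite[Proposition 3.1 and Corollary 3.2]{Waldhausen} proved that, for a compact orientable surface $Q\ne S^2$, an incompressible surface in $Q\times I$ with boundary in one face is parallel into that face. If $C$ is a product or an elementary ball, the exterior of $\tau$ is such a product and is irreducible. By parity $P$ has no compressing disc there. Counting the vertical annuli as part of the face gives the claim.

In general, every curve of $P\cap\Delta$ is trivial in $P$ by (A). An innermost small disc of $P$ and a subdisc of $\Delta$ form a sphere in a component of $C\setminus\Delta$. This sphere bounds an elementary ball, across which we push $P$. Thus $P$ can be isotoped off $\Delta$, and the first case applies.
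\end{proof}

\begin{lemma}\label{norm}
A closed surface $\Sigma\subset C$ homologous mod $2$ to $\bd_-C$ can be surgered along c-discs until it contains a parallel copy of $\bd_-C$. In particular, $x(\Sigma)\ge x(\bd_-C)$.
\end{lemma}
\begin{proof}
Surger until no c-disc remains. By (A) and Lemma \ref{standard}, each component is then null-homologous or parallel to a sphere of $\bd_-C$. These spheres are a basis of $H_2(C;\mathbb Z/2)$, so each of them occurs.
\end{proof}

\section{Slim surfaces}\label{sec:slim}

This section establishes the following.

\begin{proposition}\label{slim}
If $(M,\tau)$ has a positive slim surface $\cJ$, then:
\begin{enumerate}
\item each sphere of $\cJ^-\cup\bd M$ is c-incompressible;
\item every sphere with at most two punctures bounds an elementary ball;
\item $(M,\tau)$ is not the unknot in $S^3$;
\item every slim surface for $(M,\tau)$ is positive.
\end{enumerate}
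\end{proposition}

Suppose $P$ is c-incompressible and no component of $P$ bounds an elementary ball. By Lemma \ref{standard}, no component lies in one. So by (2), every small disc meeting $P$ only in its boundary gives a swap.

The proposition rests on a version of Haken's lemma, which we use again in Section \ref{sec:position}.

\begin{lemma}\label{haken}
Let $S$ be a thick sphere of $\cJ$, with piece $W$. Let $K\subset W$ be a compact 2-complex transverse to $S$, with a possibly empty subgraph $\Gamma$ below $S$ such that $K\setminus\Gamma$ is a surface without boundary or essential curves. If no curve of $S\cap K$ bounds a c-disc above $S$, then $S$ can be isotoped in $W$ off $K$.
\end{lemma}
\begin{proof}
Push $S$ upward through a generic family of parallel spheres until it is close to a spine transverse to $K$. At that point $K$ misses a c-disc above $S$, so by (S1) no curve of $S\cap K$ bounds a c-disc below. Consider the first interval of transverse positions in which no curve bounds a c-disc below. In it, no curve bounds a c-disc above either. For the initial interval this is the hypothesis. For a later interval it follows from (S1), since the curves just before and just after a tangency or puncture can be made disjoint in $S$.

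In this position, an innermost small disc of $K\setminus\Gamma$ has boundary trivial in $S$. By Lemma \ref{standard} it gives a swap, which removes curves of $S\cap K$ and creates none. Repeat until none remain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slim}]
Let $K$ be either a sphere in a piece $W$ with at most two punctures, or a small disc in $W$ with boundary $\Gamma$ in $\bd W$, say below $S$. When $S$ is close to the lower spine, $K$ misses a c-disc below $S$, so Lemma \ref{haken} applies. Thus $K$ lies in a c-trivial tangle. By Lemma \ref{standard}, (1) and (2) hold in each piece. Now (A) gives (1) in $M$. A sphere with at most two punctures therefore meets $\cJ^-$ only in curves trivial in $\cJ^-$. Pushing its innermost discs across elementary balls moves it into a piece, which proves (2).

Suppose $(M,\tau)$ is the unknot. Every sphere then lies in an elementary ball, so $\cJ^-$ is empty by (1) and Lemma \ref{standard}. Otal \cite{Otal} proved that the unknot has only one $n$-bridge sphere for each $n$. For $n\ge2$ this standard sphere has distance at most $1$. This proves (3).

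Let $\cH$ be slim. If it has a twice-punctured thin sphere, choose one bounding an innermost elementary ball $B$. The adjacent thick sphere in $B$ has at least four punctures, since otherwise it would cobound a product with $\bd B$. It has sc-discs on both sides, and these are c-discs because its distance is at least $2$. Cap $B$ with an elementary ball. These c-discs survive, and any c-disc can be pushed off the cap. So the spheres of $\cH$ inside $B$ form a positive slim surface for the unknot, contrary to (3). Finally, a twice-punctured thick sphere could now only have a piece without boundary, and this again contradicts (3).
\end{proof}

\section{Planar surfaces and distance}\label{sec:distance}

In this section and the next, $\cH$ is a positive slim surface whose thick spheres have at least six punctures and distance at least five. Fix a piece $M_v$ and write $H=H_v$ and $d=d(H)$.

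\begin{definition}
A \emph{sweepout} is a product $H\times[0,1]$ in the interior of $M_v$ whose \emph{levels} $H_t$ are isotopic to $H$ in $M_v$. A properly embedded surface $P\subset M_v$ is \emph{generic} if the height $t$ is Morse on it, with the critical points and punctures at distinct heights in $(0,1)$. The other levels are \emph{regular}. We say $P$ \emph{splits} $H$ if, for some sweepout, it is generic, it misses a c-disc below $H_0$ and one above $H_1$, and its intersection with each regular level includes a curve essential in that level.
\end{definition}

\begin{proposition}\label{distance}
Suppose a planar surface $P$, possibly disconnected, splits $H$. If $\bd P$ has components on exactly $k\in\{0,1,2\}$ sides of $H$, then $x(P)\ge d-k$.
\end{proposition}
\begin{proof}
For an essential curve in a level, let $\rho$ be its distance in the curve graph from the boundaries of c-discs below $H$. Choose regular heights $0=t_0<\dots<t_n=1$ with at most one critical point or puncture between consecutive ones. Let $\gamma_i\ne\varnothing$ be the set of curves of $P\cap H_{t_i}$ that are essential in $H_{t_i}$. Curves in the same or consecutive sets $\gamma_i$ can be made disjoint in $H$, so their values of $\rho$ differ by at most one. Also $\rho\le1$ on $\gamma_0$ and $\rho\ge d-1$ on $\gamma_n$.

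Choose $p<q$, as close together as possible, with $\rho\le1$ on $\gamma_p$ and $\rho\ge d-1$ on $\gamma_q$. Put $\gamma=\gamma_p\cup\dots\cup\gamma_q$. On $\gamma$, the function $\rho$ takes exactly the values $1,\dots,d-1$: a value $0$ on $\gamma_i$ would let us replace $p$ by $i+1$, and a value at least $d$ would let us replace $q$ by $i-1$.

Surger $P$ along its curves of intersection with $H_{t_p}\cup H_{t_q}$ that are trivial in those spheres. This keeps $P$ planar, leaves $\gamma$ unchanged, and does not increase $x(P)$. No curve of $\gamma$ bounds a c-disc for its level, so by (A) every curve of $\gamma$ is essential in $P$.

Set $\rho=1$ on the components of $\bd P$ below $H$ and $\rho=d-1$ on those above. We claim that two curves of $\gamma\cup\bd P$ cobounding an unpunctured annulus in $P$ have the same value of $\rho$. The spheres $H_{t_p}$ and $H_{t_q}$ meet the annulus only in core curves, so they cut it into smaller annuli. One below $H_{t_p}$ has $\rho=1$ at both ends. One above $H_{t_q}$ has $\rho=d-1$ at both ends. One in between projects to a homotopy in $H\setminus\tau$, so its ends are isotopic in $H$. This proves the claim.

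Choose one curve of $\gamma$ for each value of $\rho$, omitting the $k$ values taken on $\bd P$. These $d-1-k$ curves are essential, and none is parallel to another or to $\bd P$. Since $P$ is planar, they border at least $d-k$ complementary regions. None of these is a small disc or an unpunctured annulus, so each has $x\ge1$.
\end{proof}

\begin{lemma}\label{essential}
Let $P\subset M_v$ be connected and c-incompressible. If $P$ neither bounds an elementary ball nor is parallel into $\bd M_v$, then it splits $H$. Moreover, $M_v$ is not a product.
\end{lemma}
\begin{proof}
Take a generic sweepout whose ends are so close to spines transverse to $P$ that $P$ misses a c-disc at each end. If all curves of $P$ in some regular level were trivial in that level, swaps would move $P$ into a c-trivial tangle, contradicting Lemma \ref{standard}. If $M_v$ were a product, a vertical annulus over an essential curve would therefore split $H$. But it has $x=0<d-2$.
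\end{proof}

\section{Positioning a second slim surface}\label{sec:position}

Let $\cJ$ be another positive slim surface for $(M,\tau)$. The goal of this section is:

\begin{proposition}\label{position}
Suppose no thin sphere of $\cJ$ is isotopic to a sphere of $\cH^-\cup\bd M$. Then $\cJ$ can be isotoped to meet $\cH^-$ only in curves essential in both, so that the following hold.
\begin{enumerate}
\item If a thin sphere $S$ of $\cJ$ meets $M_v$, then
\begin{equation}\label{large}
x(S\cap M_v)\ge d(H_v)-k,
\end{equation}
where $k$ is the number of sides of $H_v$ on which $S$ meets $\bd M_v$.
\item If $M_v$ lies in a piece of $\cJ$ with thick sphere $S$, then either \eqref{large} holds or $x(S\cap M_v)\ge x(H_v)$. If \eqref{large} fails, then moreover $x(S)>x(H_v)$ or $S$ is isotopic to $H_v$.
\end{enumerate}
\end{proposition}

Let $S$ be a thick sphere of $\cJ$, with piece $W$, and suppose $M_v\subset W$. When $S$ is transverse to $\cH^-$, let $S^v$ be the planar surface obtained from $S\cap M_v$ by capping, near $\bd M_v$, the boundary curves that are trivial in $\bd M_v$. A level $H_t$ transverse to $S$ is \emph{mostly above} $S$ if it lies above $S$ outside some disjoint small discs. \emph{Mostly below} is defined in the same way. One of these holds exactly when all curves of $S\cap H_t$ are trivial in $H_t$. We say $S$ \emph{spans} $H_v$ if some sweepout has a level of each kind.

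\begin{lemma}\label{span}
If $S$ spans $H_v$, then $x(S^v)\ge x(H_v)$. Moreover, $x(S)>x(H_v)$ or $S$ is isotopic to $H_v$.
\end{lemma}
\begin{proof}
Surger $S$ off the two levels. An arc joining them, with ends outside the small discs, crosses $S$ an odd number of times. So the part of the surgered surface between the levels is homologous mod $2$ to a level. By Lemma \ref{norm}, further surgeries there produce a copy of $H_v$. Hence $x(S^v)\ge x(H_v)$. Surgery on a sphere along an essential curve leaves two spheres with fewer punctures. Surgery on $S$ along a trivial curve is a swap, together with the creation of a sphere with at most two punctures. The second claim follows.
\end{proof}

\begin{lemma}\label{disc}
If a level $H_t$ is mostly below $S$, then some curve of $S$ in the interior of $M_v$ bounds a c-disc above $S$. The same holds with above and below exchanged.
\end{lemma}
\begin{proof}
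Let $K$ be the union of $H_t$ and disc systems $\Delta$ for its two sides in $M_v$. Let $\Gamma\subset H_t$ be a graph that contains the boundaries of these discs and cuts $H_t$ into small discs. Since $H_t$ is mostly below $S$, we may take $\Gamma$ to lie below $S$. If the conclusion fails, Lemma \ref{haken} isotopes $S$ off a regular neighborhood $U$ of $K$. Note that $U$ is $M_v$ with a boundary collar and some elementary balls removed.

Now $U$ lies in a c-trivial tangle $C$ with $\bd_+C=S$. Let $\Sigma$ be the component of $\bd U$ that separates $U$ from $S$. It is c-incompressible, so by Lemma \ref{standard} it cuts off from $C$ an elementary ball or a product containing $U$. In the first case $\Sigma$ bounds elementary balls on both sides, contrary to Proposition \ref{slim}(3). In the second, Lemma \ref{standard} shows that the copies of $\bd M_v$ in $\bd U$ are all horizontal in that product. Then $M_v$ is a product, contrary to Lemma \ref{essential}.
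\end{proof}

\begin{lemma}\label{thick}
Each thick sphere $S$ of $\cJ$ can be isotoped in its piece $W$ so that no curve of $S\cap\cH^-$ bounds a c-disc for $S$ in $W$, and so that $S$ spans $H_v$ or $S^v$ splits $H_v$ whenever $M_v\subset W$.
\end{lemma}
\begin{proof}
Take a sweepout $S_s$, $s\in[0,1]$, of $W$ with ends close to spines transverse to $\cH$. Then $\cH^-$ misses a c-disc below $S_0$, and each $H_v$ with $M_v\subset W$ is mostly above $S_0$. The symmetric statements hold for $S_1$.

For each $M_v\subset W$, take a sweepout through $H_v$ such that every $S_s$ misses a c-disc at each of its ends. To arrange this, pick two points on an edge of each spine that do not lie on a common $S_s$. If the ends are close enough to the spines, no $S_s$ meets the meridian discs at both points.

Put these sweepouts in general position \cite{Cerf}; see \cite[Section 2]{JT} for the case of tangles. All but finitely many $S_s$, including $S_0$ and $S_1$, are then \emph{generic}: transverse to $\cH^-$ and generic for every sweepout. At each exceptional $s$, genericity fails on just one sphere $\Sigma$. If $\Sigma\subset\cH^-$, then $S_s\cap\Sigma$ contains one center, saddle or puncture. If $\Sigma$ is a level, it contains at most two of these, or one birth or death.

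Call a generic $S_s$ \emph{low at} $\cH^-$ if a curve of $S_s\cap\cH^-$ bounds a c-disc below $S_s$. Call it \emph{low at} $v$ if a regular level in $M_v$ is mostly above it. Define \emph{high} symmetrically. If $S_s$ is neither low nor high anywhere, it is the sphere we want. Suppose it is both. By Lemma \ref{disc} and (S1), it is then low and high at a single $v$, and neither anywhere else. So it spans that $H_v$ and splits the others, and again we are done.

Assume, for a contradiction, that each generic $S_s$ is low or high but not both. Then $S_0$ is low. This is clear if $W$ contains some $M_v$, and otherwise (S1) shows that $S_0$ is not high. Likewise $S_1$ is high. So at some exceptional $s$ the spheres change from low to high. The pattern of intersections changes only near $\Sigma$, so both labels arise arbitrarily near $\Sigma$. If $\Sigma\subset\cH^-$, the curves just before and after $s$ can be made disjoint, contradicting (S1).

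Thus $\Sigma$ is a level. A regular neighborhood $N$ of $S_s\cap\Sigma$ in $\Sigma$ has $x(N)\le2$. If all curves of $\bd N$ are trivial in $\Sigma$, the region outside the small discs they bound has $x\ge x(\Sigma)\ge4$, so it is not part of $N$. In any case, then, some essential curve of $\Sigma$ misses $S_s$. Say it lies above $S_s$. Then no level near $\Sigma$ is mostly below a sphere near $S_s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{position}]
Isotope $\cJ$ to minimize $|\cJ^-\cap\cH^-|$. Both thin surfaces are c-incompressible, so by swaps and (A) all these curves are essential in both. Each component of $\cJ^-\cap M_v$ is therefore c-incompressible. It is not parallel into $\bd M_v$: this follows from minimality if it has boundary, and from the hypothesis if it is closed. Lemma \ref{essential} and Proposition \ref{distance} give (1).

Place the thick spheres as in Lemma \ref{thick}. Proposition \ref{distance} and Lemma \ref{span} give (2), with $S^v$ in place of $S\cap M_v$ and with $k$ computed from $\bd S^v$. Suppose some curve of $\cJ\cap\cH^-$ is trivial in $\cH^-$. An innermost one lies on a thick sphere $S$ and is trivial there, so a swap removes it. Every intersection curve in the discarded small disc of $S$ is trivial in $\cH^-$, by (A). By parity, then, the swap changes each $S^v$, as a punctured surface, only by deleting spheres with at most two punctures. So $x(S^v)$ is unchanged. When no swaps remain, every curve is essential in $\cH^-$, hence in $\cJ$ by (A), and $S^v=S\cap M_v$.
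\end{proof}

\section{Uniqueness of width trees with high distance threshold}

We can now prove the theorem of He and Taylor.

\begin{theorem}\label{main}
Let $(M,\tau)$ be an even tangle whose boundary spheres each have at least four punctures. Let $\cH$ and $\cJ$ be multiple c-bridge surfaces for it, associated to slim width trees $(T,\lambda)$ and $(T',\lambda')$. Assume that $(T,\lambda)$ has distance threshold $\delta>2\tr(T,\lambda)$, that $\lambda'$ is positive, and that $\cJ$ minimizes net extent or width among multiple c-bridge surfaces for $(M,\tau)$. Then $\cJ$ is isotopic to $\cH$, and the two width trees are equivalent.
\end{theorem}

It follows from a statement that does not mention minimality.

\begin{theorem}\label{strict}
Let $\cH$ and $\cJ$ be positive slim surfaces for $(M,\tau)$. Suppose each thick sphere of $\cH$ has at least six punctures and distance greater than $2\tr(\cH)$. Then either $\cJ$ is isotopic to $\cH$, or
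\[
\net(\cJ)>\net(\cH)\quad\text{and}\quad \width(\cJ)>\width(\cH).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{strict}]
By Proposition \ref{slim}, $\cH$ is positive. Theorem \ref{strict} gives the isotopy unless some thick sphere of $\cH$ has four punctures. In that case (S2) shows that $\cH$ is this one sphere and $M=S^3$. So $\tau$ is a 2-bridge link, and it is nontrivial by Proposition \ref{slim}. By minimality and pairing, $\cJ$ is also a single four-punctured sphere. Scharlemann and Tomova \cite[Theorem 4.3]{ST} proved that a bridge surface satisfying (S1) for a nontrivial 2-bridge link is isotopic to the given 2-bridge sphere. So $\cJ$ is isotopic to $\cH$ in this case too. The orientation of one sphere determines all the others, so the trees are equivalent.
\end{proof}

It remains to add up the estimates of Proposition \ref{position}. Suppose $\cJ$ meets $\cH^-$ only in curves essential in both. For each piece $M_v$, choose any sphere $S_v$ of $\cJ$. If $F_{uv}$ is the thin sphere between $M_u$ and $M_v$, let $R_{vu}$ be the part of $F_{uv}$ on the side of $S_v$ away from $S_u$. When $S_u=S_v$, let $R_{vu}$ and $R_{uv}$ be the parts of $F_{uv}$ on the two sides of that sphere, in either order. We obtain closed surfaces
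\[
\widehat S_v=(S_v\cap M_v)\cup\bigcup_u R_{vu}.
\]

\begin{lemma}\label{count}
For any such choices, $\ \sum_v x(\widehat S_v)-x(\cH^-)\le x(\cJ^+)-x(\cJ^-)$.
\end{lemma}
\begin{proof}
Let $C$ be a c-trivial tangle of $\cJ$. Let $X_C$ be the union of those $M_v$ for which $S_v$ lies strictly on the same side of $\bd_+C$ as $C$. Let $F_C\subset\cH^-$ be the frontier of $X_C$. The closed surface
\[
(\bd_+C\cap X_C)\ \cup\ (F_C\cap C)\ \cup\ (\bd_-C\setminus X_C)
\]
differs mod $2$ from $\bd_-C$ by $\bd(C\cap X_C)$. Since all intersection curves are essential, $x$ is additive here, and Lemma \ref{norm} gives
\[
x(\bd_-C\cap X_C)\le x(\bd_+C\cap X_C)+x(F_C\cap C).
\]
Sum over $C$, and consider the three terms in turn.
\begin{itemize}
\item If $C$ and $C'$ share a thin sphere $S$, each $M_v$ lies in at least one of $X_C$ and $X_{C'}$. It lies in both if $S_v=S$.
\item If they share a thick sphere $S$, each $M_v$ lies in exactly one, except that it lies in neither if $S_v=S$.
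\item If $F_{uv}\subset F_C$, then $S_u\neq S_v$ and $C$ lies between them. So $F_{uv}\cap C$ does not overlap $R_{uv}$ or $R_{vu}$, and these two never overlap each other.
\end{itemize}
Therefore
\[
x(\cJ^-)+\sum_{S_v\text{ thin}}x(S_v\cap M_v)\ \le\ x(\cJ^+)-\sum_{S_v\text{ thick}}x(S_v\cap M_v)+x(\cH^-)-\sum_{v,u}x(R_{vu}),
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
We induct on the number of spheres of $\cJ$. If a thin sphere of $\cJ$ is isotopic to one of $\cH$, make them coincide and apply the inductive hypothesis on both sides. The shared sphere contributes equally to the invariants of $\cJ$ and $\cH$, so the theorem follows. If a thin sphere of $\cJ$ is isotopic to a sphere of $\bd M$, we may assume it cuts off a collar disjoint from $\cH$. By pairing, deleting the collar strictly lowers both invariants of $\cJ$, and induction gives the strict inequalities. So we may assume $\cJ$ is placed as in Proposition \ref{position}.

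Put $a=\tr(\cH)$. Since $d(H_v)\ge2a+1\ge x(H_v)+1$, each piece has a sphere $S_v$ of $\cJ$ with $x(S_v\cap M_v)\ge x(H_v)-1$. For any such choices, $x(\widehat S_v)$ and $x(H_v)$ are even, so
\begin{equation}\label{local}
x(\widehat S_v)\ge x(H_v)\quad\text{for every }v.
\end{equation}

Next we make one of these inequalities strict. Let $S$ be a thin sphere of $\cJ$ if there is one, and otherwise let $S=\cJ$. We may take $S_v=S$ for every piece that $S$ meets. These pieces span a subtree of $T$.

Suppose the subtree has an edge. Let $v$ be a leaf of it, with neighbor $u$. Then $k=1$ at $v$, so $x(S\cap M_v)\ge x(H_v)$. Since $S_u=S_v$, we may choose $R_{vu}$ with $x(R_{vu})\ge x(F_{uv})/2>0$. This makes \eqref{local} strict at $v$. Suppose instead that $S$ lies in a single piece $M_v$. Then $k=0$, so \eqref{local} is strict unless $S=\cJ$ and $S$ is isotopic to $H_v$. In that case $S$ meets every piece, by Proposition \ref{position}(2). So $M_v=M$ and $\cJ$ is isotopic to $\cH$.

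Thus, if $\cJ$ is not isotopic to $\cH$, Lemma \ref{count} gives
\[
2\net(\cJ)\ \ge\ \sum_v x(\widehat S_v)-x(\cH^-)\ >\ x(\cH^+)-x(\cH^-)\ =\ 2\net(\cH).
\]

For width, note that each of $\cH$ and $\cJ$ has one more thick sphere than thin. So each satisfies
\[
\tfrac12\width-2a\cdot\net+a^2=\sum_{\text{thick}}(\lambda-a)^2-\sum_{\text{thin}}(\lambda-a)^2 .
\]
For $\cH$, all labels are at most $a$. Pairing from a root with label $a$ shows that the right side is at most $0$. For $\cJ$, apply \eqref{large} to each thin sphere at a piece where $k\le1$. This shows that every thin label is at least $a$, so by pairing the right side is at least $0$. Hence
\[
\width(\cJ)-\width(\cH)\ \ge\ 4a\big(\net(\cJ)-\net(\cH)\big)\ >\ 0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. \textbf{219} (2005), 221--235.

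\bibitem{BSS} D. Bachman, S. Schleimer, and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 171--194.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{Hartshorn} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{HT} Q. He and S. A. Taylor, \emph{Links, bridge number, and width trees}, arXiv:2005.12388.

\bibitem{Ido} A. Ido, \emph{On the distance of bridge spheres for knots}, RIMS K\^oky\^uroku (2013).

\bibitem{Jang} Y. Jang, \emph{Distance of bridge surfaces for links with essential meridional spheres}, Pacific J. Math. \textbf{267} (2014), 121--130.

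\bibitem{Johnson} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010), 668--690.

\bibitem{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. \textbf{11} (2011), 1987--2005.

\bibitem{KQ} T. Kobayashi and R. Qiu, \emph{The amalgamation of high distance Heegaard splittings is always efficient}, Math. Ann. \textbf{341} (2008), 707--715.

\bibitem{Otal} J.-P. Otal, \emph{Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 553--556.

\bibitem{SS} M. Scharlemann and J. Schultens, \emph{Annuli in generalized Heegaard splittings and degeneration of tunnel number}, Math. Ann. \textbf{317} (2000), 783--820.

\bibitem{ST} M. Scharlemann and M. Tomova, \emph{Uniqueness of bridge surfaces for 2-bridge knots}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 639--650; arXiv:math/0609567.

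\bibitem{Schultens} J. Schultens, \emph{Heegaard genus formula for Haken manifolds}, Geom. Dedicata \textbf{119} (2006), 49--68.

\bibitem{TT1} S. A. Taylor and M. Tomova, \emph{Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. \textbf{18} (2018), 1361--1409.

\bibitem{TT2} S. A. Taylor and M. Tomova, \emph{Additive invariants for knots, links and graphs in 3-manifolds}, Geom. Topol. \textbf{22} (2018), 3235--3286.

\bibitem{Tomova} M. Tomova, \emph{Multiple bridge surfaces restrict knot distance}, Algebr. Geom. Topol. \textbf{7} (2007), 957--1006.

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{YL} G. Yang and F. Lei, \emph{On amalgamations of Heegaard splittings with high distance}, Proc. Amer. Math. Soc. \textbf{137} (2009), 723--731.

\end{thebibliography}

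\end{document}
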